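\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\Sf}{\mathscr S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Faithful specialisations of the LKB representation]{Faithful specialisations of the Lawrence--Krammer--Bigelow representation from places at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lawrence--Krammer--Bigelow representation is a faithful representation of the braid group over two variables $q,t$. We study which algebraic relations between these variables preserve faithfulness for every number of strands. The main result shows that the curve defined by such a relation must meet one of two real arcs at infinity, namely $\{t=0,\ 0\le q\le 1\}$ and $\{t=\infty,\ 1\le q\le\infty\}$. On every other curve, the kernel contains a non-abelian free group once there are enough strands. Secondly, we give a necessary and sufficient condition for all curves which avoid the two points $(q,t)=(1,0)$ and $(1,\infty)$. The proof shows that the ratios of certain matrix coefficients of braids form a semifield, to which we apply the representation theorem from real algebra.
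\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The first candidate for a faithful representation of the braid group $B_n$ was the Burau representation. Moody \cite{Mo}, Long and Paton \cite{LP} and Bigelow \cite{B5} showed that it has a kernel for $n\ge5$, and its faithfulness for $n=4$ was recently announced in \cite{BBB}. Using configurations of two points instead of one, Lawrence \cite{Law} constructed a representation $\rho_n$ over $\Z[q^{\pm1},t^{\pm1}]$, which Bigelow \cite{Big} and Krammer \cite{Kr} proved to be faithful. Later on, Jackson and Kerler \cite{JK} identified it with a highest weight space for $U_q(sl(2))$. We normalise $\rho_n$ as in \cite{Kr}, so that the standard generators have the eigenvalues $1,-q,tq^2$.

It follows that $\rho_n$ remains faithful at any pair of algebraically independent complex numbers. Independence is not necessary, since Krammer's proof allows any real $0<q<1$ as long as $t$ is a variable. On the other hand, for $t=1$ one recovers the symmetric square of the Burau representation, up to semisimplification. This leads to two questions.
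\begin{itemize}
\item{\bf Question 1} For which complex values of $(q,t)$ are all the representations $\rho_n$ faithful?
\item{\bf Question 2} Both proofs of faithfulness show that certain leading terms have the same sign. Is such positivity necessary?
\end{itemize}
In this paper we answer the first question for all pairs $(q,t)$ outside one explicit boundary case. The answer comes from a positive answer to the second question.

\subsection{Description of the main result}
Let $\psi:\Z[q^{\pm1},t^{\pm1}]\to\C$ be a specialisation and let $K$ be the field generated by its image. A \emph{place} $\phi:K\to\C\cup\{\infty\}$ is a ring morphism from a valuation ring of $K$ to $\C$, extended by $\infty$ outside this ring. We write $\phi(f)$ for $\phi(\psi(f))$.

\begin{definition}(Three types of places)
We say that a place $\phi$ is
\begin{enumerate}
\item of Krammer type if $\phi(t)=0$ and $\phi(q)\in(0,1)$;
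\item of Bigelow type if $\phi(t)=\phi(q)=0$ and $\phi(q^{2a}t^b)\in[0,\infty]$ for all $a,b\in\Z$;
\item exceptional if $\phi(t)=0$ and $\phi(q)=1$.
\end{enumerate}
We use the same names when the condition holds for $(q^{-1},t^{-1})$ instead of $(q,t)$.
\end{definition}

\begin{theorem}(Faithfulness from places at infinity)\label{THEOREM}
Suppose that $\psi(q)$ and $\psi(t)$ are algebraically dependent over $\Q$.

a) If $K$ has no place of any of these three types, then the kernel of $\rho_n|_\psi$ contains a non-abelian free group for all sufficiently large $n$.

b) If $K$ has a place of Krammer type or of Bigelow type, then $\rho_n|_\psi$ is faithful for all $n$.
\end{theorem}

Part a) is the main result. Part b) adapts the arguments of \cite{Kr} and \cite{Big}, and it shows that the first two types cannot be removed from a).

\subsection{An explicit criterion}
For a general relation between $q$ and $t$, faithfulness is decided by the real roots of two polynomials.

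\begin{corollary}(Faithfulness on a curve)\label{C:curve}
Let $P=\sum_{i=0}^dP_i(q)t^i$ be irreducible in $\Q[q,t]$, with
$$P_0(0)P_0(1)P_d(1)\neq0\quad\text{ and }\quad \deg P_d\ge\deg P_i\ \text{ for all } i.$$
Suppose that $\psi(P)=0$ and that $\psi(q),\psi(t)$ are not both algebraic. Then $\rho_n|_\psi$ is faithful for all $n$ if and only if $P_0$ has a root in $(0,1)$ or $P_d$ has a root in $(1,\infty)$.
\end{corollary}

As an example for Theorem \ref{THEOREM}, let $q$ be transcendental and
$$t=\frac{q-a}{q-b},\qquad a,b\in\Q\setminus\{1\},\quad a\ne b.$$
This specialisation is faithful for all $n$ if and only if $0\le a<1$ or $b>1$.

\subsection{Relation to previous constructions}
The kernel elements for the Burau representation in \cite{Mo}, \cite{LP}, \cite{B5} come from curves which intersect although their intersection pairing vanishes. We follow the same principle, with a matrix coefficient in the role of the pairing. The difficulty is to produce a coefficient which vanishes on a \emph{prescribed} algebraic curve.

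We show that these coefficients can be multiplied and, up to a common factor, added. Hence, if none of them vanishes at $\psi$, their ratios form a subsemifield of $K$ which does not contain $-1$. The representation theorem of real algebra, due to Krivine \cite{Kri}, then gives a place at which all the ratios are non-negative. Finally, we use explicit braids to locate this place. The computations use the $R$-matrix from \cite{JK}, in the bowling ball form which goes back to Jones \cite{Jo} and was extended to several balls by Bigelow \cite{Bow}.

\subsection{Question-towards the exceptional places}
We do not decide the case where $K$ has an exceptional place and no place of the other two types, such as $t=(q-1)/(q+1)$. Also, the number of strands in part a) depends on $\psi$, and we give no bound for it. In particular, the theorem does not decide whether a fixed $B_n$ is linear over $\Q$.

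\subsection*{Structure of the paper}
After fixing notations, we describe the braid group action in Section \ref{S:3}. In Section \ref{S:4} we introduce the coefficients and the operations on them, and in Section \ref{S:5} we pass from a vanishing coefficient to kernel elements. Section \ref{S:6} constructs the positive place and Section \ref{S:7} locates it, which proves part a). Section \ref{S:8} contains the proofs of part b) and Corollary \ref{C:curve}.

\section{Notations}
\begin{notation}(Coefficients and braids)
Let $\Lambda=\Z[q^{\pm1},t^{\pm1}]$, with the involution $f\mapsto\bar f$ which inverts $q$ and $t$. Braids act on the left. We denote by $\Delta\in B_n$ the half twist and by $\iota$ the automorphism $\sigma_i\mapsto\sigma_i^{-1}$.
\end{notation}

\begin{notation}(Specialisation)
From now on, $\psi(q)$ and $\psi(t)$ are algebraically dependent. Thus $K$ has transcendence degree at most one. The valuation $v$ of a place is trivial on $\Q$, so it is either trivial or discrete.
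\end{notation}

\begin{notation}(Pairs)
We multiply pairs $D=(D_1,D_2)\in\Lambda^2$ componentwise and we put
$$\xi=(q,q^2),\qquad \nu=(-1,t),\qquad u=\big(1-q,\ (1-q)(1-qt)\big).$$
They satisfy the relation $u=\xi\nu\bar u$.
\end{notation}

\section{Quantum representations on weight spaces}\label{S:3}
\subsection{Braid group actions}
For $j\in\{0,1,2\}$, let $H_{n,j}$ be the free $\Lambda$-module on the tuples $[a_1,\dots,a_n]$ of non-negative integers with sum $j$. We think of $a_i$ as the number of balls in the $i^{th}$ lane. The generator $\sigma_i$ acts on the entries $i,i+1$ by
\begin{equation}\label{eq:R}
\begin{aligned}
\sigma[0,b]&=[b,0],\\
\sigma[1,0]&=(1-q)[1,0]+q[0,1],\\
\sigma[1,1]&=(1-qt)[2,0]+qt[1,1],\\
\sigma[2,0]&=(1-q)(1-qt)[2,0]+q(1+t)(1-q)[1,1]+q^2[0,2].
\end{aligned}
\end{equation}
This is the action from \cite{JK} on the weight spaces of the generic Verma module. If $\mathsf s,\mathsf q$ are the parameters used there, then $q=\mathsf s^{-2}$, $t=\mathsf q^2$ and
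$$[a_1,\dots,a_n]=\mathsf s^{\sum_k ka_k}\ t^{\sum_{k<l}a_ka_l}\ (1+t)^{\#\{k\mid a_k=2\}}\ v_{a_1}\otimes\dots\otimes v_{a_n}.$$
The module $H_{n,1}$ is the unreduced Burau representation. We will use two properties which can be checked directly from \eqref{eq:R}.
\begin{itemize}
\item{\bf Ball rule.} The left lane passes over the right one and its balls cross one at a time. If the lower lane currently holds $c$ balls, then the next ball stays with weight $qt^c$ and falls with weight $1-qt^c$.
\item{\bf Mirror symmetry.} The formulas for $\sigma^{-1}$ are obtained from \eqref{eq:R} by reversing the order of the lanes and inverting $q$ and $t$.
\end{itemize}

\subsection{Identification with the homological representation}
\begin{theorem}(\cite{JK})\label{T:JK}
Over $\Q(\mathsf s,\mathsf q)$ there is a decomposition of representations $H_{n,2}\simeq H_{n,1}\oplus W_n$, with $W_n\simeq\bar\rho_n\circ\iota$.
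\end{theorem}
(The second homological parameter in \cite{JK} and \cite{Big} differs from the one in \cite{Kr} by a sign.) Mirror symmetry and conjugation by $\Delta$ give $\bar H_{n,j}\circ\iota\simeq H_{n,j}$. Therefore, over this field,
\begin{equation}\label{eq:mirror}
W_n\simeq\bar\rho_n\circ\iota\simeq\rho_n.
\end{equation}

\begin{theorem}(\cite{Big}, \cite{Kr}, \cite{Ma})\label{T:dense}
Over $\Q(q,t)$, the representation $\rho_n$ is faithful and its image is Zariski dense in the general linear group.
\end{theorem}
It follows that the Zariski closure of the image of a non-central normal subgroup of $B_n$ contains the special linear group. In particular, solvable normal subgroups of $B_n$ are central.

\section{Transmission coefficients}\label{S:4}
Let $e_p^j\in H_{n,j}$ be the basis vector with all $j$ balls in the lane $p$.

\begin{definition}(Transmission pairs)
A braid $\beta\in B_n$, an input lane $p$ and an output lane $p'$ determine the pair $D=(D_1,D_2)$, where $D_j$ is the coefficient of $e^j_{p'}$ in $\beta e_p^j$. Let $\D$ be the set of all such pairs, for all $n$. Let $\D^R$ be the set of pairs which can be obtained with $p=p'=1$, and $\D^L$ the set of those which can be obtained with $p=p'=n$.
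\end{definition}
The superscript indicates the side of the auxiliary lanes. By mirror symmetry, $D\mapsto\bar D$ preserves $\D$ and exchanges $\D^L$ with $\D^R$. We remark that $D_1$ does not involve $t$.

\subsection{Products and cabling}
\begin{lemma}(Products)\label{L:prod}

a) Moving the input lane does not change the pair, and moving the output lane one step to the right (left) multiplies it by $\xi$ (by $\xi^{-1}$), for a suitable change of the braid.

b) The sets $\D,\D^L,\D^R$ contain $1$ and are closed under products. For $D\in\D$ we have $\xi^kD\in\D^L$ and $\xi^{-k}D\in\D^R$ for all large $k$.

c) We have $u,\ \xi^{-1},\ \xi^{-1}\bar u\in\D^R$ and $\bar u,\ \xi,\ \xi u\in\D^L$.
\end{lemma}
\begin{proof}
The input is moved using $\sigma_pe^j_{p+1}=e^j_p$. For any vector $w$, the coefficient of $e^j_{p+1}$ in $\sigma_pw$ is $q^j$ times the coefficient of $e^j_p$ in $w$. This proves a). Since we can add unused lanes on both sides, $\D$ is stable under multiplication by $\xi^{\pm1}$, and the last assertion of b) follows.

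Let $D,D'\in\D^R$ come from $\beta\in B_n$ and $\beta'\in B_{n'}$. On $n+n'-1$ lanes, we apply $\beta$ to the first $n$ lanes. Then we pull the last $n'-1$ lanes, which are empty, over the lanes $2,\dots,n$. This only permutes the lanes, because $\sigma^{-1}[a,0]=[0,a]$. Finally, we apply $\beta'$ to the first $n'$ lanes. Balls which $\beta$ leaves outside the first lane cannot return to it, so we obtain the pair $DD'$. The statements for $\D^L$ and $\D$ follow by symmetry and from a).

For c), the braid $\sigma_1\in B_2$ gives $u\in\D^R$, its inverse gives $\bar u\in\D^L$, and we use a).
\end{proof}

\begin{lemma}(Cabling)\label{L:cable}
If $D\in\D$ and $l\ge1$, then $u\cdot D(q^l,t)\in\D$. The same holds for $\D^R$.
\end{lemma}
\begin{proof}
Let one lane pass over $l$ adjacent lanes, and number its balls. The weight of a history has one factor for each ball and each lane which it reaches. This factor depends only on whether the ball falls there, on the initial content of that lane and on the earlier balls. So we can send the balls across all $l$ lanes one at a time. If these lanes currently hold $c$ balls in total, the next ball gets across with weight $q^lt^c$, and the weights of its possible falls add up to $1-q^lt^c$.

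Now we replace each strand of the braid $\beta$ defining $D$ by a bundle of $l$ parallel strands. By the previous paragraph, the map which counts the balls in each bundle intertwines the cabled braid with the action of $\beta$ at $(q^l,t)$. We start with $j$ balls in the first lane of the input bundle. Then the coefficients of the states with all balls in the output bundle add up to $D_j(q^l,t)$.

We add an empty lane on the far right and pull it over the other lanes until it reaches the output bundle. Then we pass it under this bundle. For each of the above states, all $j$ balls fall into the new lane with weight $u_j$, and no other state contributes. Taking the new lane as the output gives the statement.
\end{proof}

\begin{notation}
For $l\ge1$, let $w_l=u\cdot u(q^l,t)\in\D^R$ and $\Omega^{(l)}=\bar w_l\,(\xi u)^2\in\D^L$.
\end{notation}

\begin{lemma}(Changing sides)\label{L:sides}
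For $D,D'\in\D$ there is an integer $k$ such that
$$\xi^k\Omega^{(l)}D\in\D^L\quad\text{ and }\quad\xi^k\Omega^{(l)}D'\in\D^R\qquad\text{for all large } l.$$
\end{lemma}
\begin{proof}
From $u=\xi\nu\bar u$ we get $w_l=\xi^{l+1}\nu^2\bar w_l$, and so
$$\xi^{l-5}\Omega^{(l)}=w_l\,(\xi^{-1}\bar u)^2\in\D^R.$$
We choose $k$ with $\xi^kD\in\D^L$. For large $l$ we have $\xi^{k-l+5}D'\in\D^R$, and we multiply.
\end{proof}

\subsection{Two parallel routes}
\begin{lemma}(Interference)\label{L:two}
For $A\in\D^L$ and $B\in\D^R$, the set $\D$ contains
\begin{equation}\label{eq:two}
A\ominus B:=\Big(u_1(A_1-B_1),\ \ t^{-1}u_2\big(tA_2-(1+t)A_1B_1+B_2\big)\Big).
\end{equation}
Moreover, $A\ominus1\in\D^L$. Also, $\D$ contains the pair
$$Y:=\big(u_1^2+1,\ \ u_2^2+(1+t)u_2+1\big).$$
\end{lemma}
\begin{proof}
We place the braids for $A$ and $B$ side by side, so that their distinguished lanes are adjacent. We start with $[j,0]$ on these two lanes and apply $\sigma$ to them, then the two braids, and then $\sigma^{-1}$. We read the coefficient of $[0,j]$. Only states whose other lanes are empty contribute. For $j=1$ we get $u_1A_1+qB_1\bar u_1$, and for $j=2$ we get
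$$u_2A_2+q(1+t)u_1\,A_1B_1\,(1-q^{-1}t^{-1})+q^2B_2\,\bar u_2.$$
This is \eqref{eq:two}. If $B=1$ is realised on one lane, the output is the last lane, so $A\ominus1\in\D^L$. For $Y$, we take $A=1$ and $B=\xi^{-1}$, use $\sigma$ as the last crossing and read the coefficient of $[j,0]$.
\end{proof}

In particular, for $W\in\D^L\cap\D^R$ we have
\begin{equation}\label{eq:WW}
W\ominus W=\big(0,\ t^{-1}(1+t)u_2(W_2-W_1^2)\big).
\end{equation}

\section{Kernel elements from vanishing coefficients}\label{S:5}
In this section, $e_p$ stands for $e_p^2$.

\begin{lemma}(A braid which detects only pairs of balls)\label{L:g}
There is $g\in B_5$, acting trivially on $H_{5,1}$, such that the coefficient $a\in\Lambda$ of $e_5$ in $ge_1$ is non-zero.
\end{lemma}
\begin{proof}
The kernel $\Gamma$ of $H_{5,1}$ is non-trivial by \cite{B5}. It is not central, since the centre acts faithfully on $H_{5,1}$. Let $f$ be the coefficient of $e_5$, and let $w$ be the component of $e_1$ in $W_5$. For $g\in\Gamma$ we have $f(ge_1)=f(gw)-f(w)$.

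The element $(\sigma_i-1)(\sigma_i+q)$ annihilates $H_{5,1}$, whereas the coefficient of $[0,2]$ in $(\sigma-1)(\sigma+q)[2,0]$ is $-q^3t(1-q)\ne0$. For $i=1$ this shows that $w\neq0$, and for $i=4$ that $f|_{W_5}\ne0$. By Theorem \ref{T:dense}, the function $f(gw)$ is not constant on $\Gamma$.
\end{proof}

Let $\beta\in B_p$, with $p\ge2$, and let $n=p+8$. Inside $B_n$, we place
\begin{itemize}
\item the braid $g$ on the lanes $1,\dots,5$;
\item the braid $\beta$ on the lanes $5,\dots,p+4$;
\item a copy $g'$ of $g^{-1}$ on the lanes $p+4,\dots,n$.
\end{itemize}
We put $h=\beta^{-1}g'\beta$. Let $\delta$ be the coefficient of $e_{p+4}$ in $\beta e_5$, and let $f$ be the coefficient of $e_n$.

\begin{lemma}(Commutators)\label{L:comm}
On $H_{n,2}$, the operator $(h-1)(g-1)$ is divisible by $\delta$. Moreover, there is $r\in\Lambda$ such that
$$f(g^{-1}h^{-1}gh\,e_1)=a^2\delta,\qquad f(h^{-1}g^{-1}hg\,e_1)=a^2\delta\,(-1+r\delta).$$
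\end{lemma}
\begin{proof}
Let $\pi$ and $\pi'$ be the coordinate projections onto the states with both balls in the first five lanes, respectively in the last five lanes. Since $g$ is trivial on fewer than two balls,
$$g^{\pm1}-1=\pi(g^{\pm1}-1)\pi,\qquad g'^{\pm1}-1=\pi'(g'^{\pm1}-1)\pi'.$$
The operator $\pi'\beta\pi$ sends $e_5$ to $\delta e_{p+4}$ and kills the other basis vectors. This gives the first claim. Similarly, $\pi\beta^{-1}\pi'$ sends $e_{p+4}$ to a multiple $\delta'e_5$ and kills the other basis vectors.

Let $N_\pm=g^{\pm1}-1$ and $M_\pm=h^{\pm1}-1$. We have $\beta e_1=he_1=e_1$, $f\beta=fg=f$ and $f(e_1)=0$. So the first coefficient is $f(M_-N_+e_1)=a^2\delta$. For the second one,
$$h^{-1}g^{-1}hg\,e_1=e_1-M_-N_+e_1+h^{-1}N_-M_+N_+e_1.$$
Applying $f$ to the last term gives $f(M_-N_-M_+N_+e_1)=a^2\delta^2\delta'\kappa\kappa'$. Here $\kappa$ is the diagonal entry of $N_-$ at $e_5$, and $\kappa'$ is the one of $g'-1$ at $e_{p+4}$.
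\end{proof}

\begin{proposition}(Vanishing implies unfaithfulness)\label{P:kernel}
Suppose that some $D\in\D$ satisfies $D_2\ne0$ and $\psi(D_2)=0$. Then the kernel of $\rho_n|_\psi$ contains a non-abelian free group for all large $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:prod}, we can choose $\beta$ such that $\delta$ is $D_2$ times a power of $q$. Since $a^2\delta\neq0$, the braids $g$ and $h$ do not commute. They lie in the Burau kernel, so they are pure. Leininger and Margalit \cite{LM} proved that two non-commuting pure braids generate a free group of rank two. We denote this group by $F$.

Let $U$ be the image of $g-1$ in $H_{n,2}|_\psi$. Then $g$ preserves $U$ and acts trivially on the quotient by $U$. By Lemma \ref{L:comm}, $h$ fixes $U$ pointwise. Hence $F$ acts through cyclic groups on $U$ and on the quotient, and its second derived subgroup $F''$ acts trivially on $H_{n,2}|_\psi$. It also acts trivially on $H_{n,1}$, so this remains true when we increase $n$.

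By \eqref{eq:mirror}, the characteristic polynomial of a braid in $\rho_n$ divides the one in $H_{n,2}$. Both are monic over $\Lambda$. Thus $F''$ acts unipotently in $\rho_n|_\psi$, and its image is nilpotent by Kolchin's theorem. The kernel therefore contains a term of the lower central series of $F''$.
\end{proof}

\section{Construction of a positive place}\label{S:6}
\subsection{The semifield of ratios}
\begin{definition}
Let $\Sf\subseteq\Q(q,t)^*$ be the group of ratios $D_2/D'_2$, where $D,D'\in\D$ and $D_2,D_2'\neq0$. For $D\in\D$ with $D_2\ne0$, let $\gamma(D)=D_1^2/D_2$.
\end{definition}
The function $\gamma$ is multiplicative, and we have
\begin{equation}\label{eq:gamma}
\gamma(\xi)=1,\quad\gamma(u)=\frac{1-q}{1-qt},\quad\gamma(\bar u)=t\gamma(u),\quad\gamma(\Omega^{(l)})=t^2\gamma(u)^3\frac{1-q^l}{1-q^lt}.
\end{equation}

\begin{proposition}(Properties of the ratios)\label{P:S}

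a) $\Sf$ contains $q^2$, $t$ and $u_2$. It is stable under $f\mapsto\bar f$ and under $q\mapsto q^l$, for $l\ge1$.

b) $\Sf\cup\{0\}$ is closed under addition.

c) If $W\in\D^L\cap\D^R$ and $W_2\ne0$, then $1-\gamma(W)\in\Sf\cup\{0\}$.

d) $\Sf$ contains an element of $-1+(1-q)\Lambda$.
\end{proposition}
\begin{proof}
Part a) follows from Lemmas \ref{L:prod} and \ref{L:cable}, together with $u_2=q^2t\bar u_2$.

For b), we choose $W=\xi^k\Omega^{(l)}\in\D^L\cap\D^R$ and put $Z=W\ominus W$. Then $Z_1=0$. Also $Z_2\ne0$, because $W_2$ is divisible by $1-qt$, while $W_1$ is non-zero and does not involve $t$. Given $D,D'\in\D$, we apply Lemma \ref{L:sides} to $ZD$ and $ZD'$, and then formula \eqref{eq:two}. The mixed term vanishes, and we get a pair in $\D$ whose second component has the form
$$t^{-1}q^{2k'}u_2\,\Omega_2^{(l')}Z_2\,(tD_2+D'_2).$$
So $tD_2+D_2'\in\Sf\cup\{0\}$. Any two elements of $\Sf$ have a common denominator and $t\in\Sf$, which proves b).

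In particular $1+t\in\Sf$, so c) follows from \eqref{eq:WW}. For d), we take the ratio of the two coefficients in Lemma \ref{L:comm} for $\beta=\sigma_1^2\in B_2$, where $\delta=q^2u_2$.
\end{proof}

\subsection{Positivity}
\begin{definition}(Positive places)
We call $\psi$ non-degenerate if $\psi(D_2)\ne0$ for all $D\in\D$ with $D_2\neq0$. In this case $\psi$ induces a morphism $\Sf\to K^*$, and we call a place $\phi$ positive if $\phi(\Sf)\subseteq[0,\infty]$.
\end{definition}

We need the following case of the representation theorem.
\begin{theorem}(\cite{Kri}; \cite[Theorem 5.4.4]{Mar})\label{T:KD}
Let $A$ be a commutative $\Q$-algebra and let $T\subseteq A$ contain $\Q_{\ge0}$ and be closed under sums and products. Suppose that $-1\notin T$ and that for each $x\in A$ there is an integer $m$ with $m+x\in T$. Then there is a ring morphism $A\to\R$ which is non-negative on $T$.
\end{theorem}

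\begin{proposition}(Existence of a positive place)\label{P:place}
If $\psi$ is non-degenerate, then $K$ has a positive place.
\end{proposition}
\begin{proof}
Let $P\neq0$ be a polynomial with $\psi(P)=0$. If $-1\in\Sf$, then $\Sf\cup\{0\}$ is a field containing $q^2$ and $t$. It then contains $P(q,t)P(-q,t)$, which contradicts non-degeneracy. So $\Sf$ is closed under addition, and so is its image $G\subseteq K^*$. In particular, $\Q_{>0}\subseteq G$ and $-1\notin G$.

Let $T\subseteq G\cup\{0\}$ be generated under sums and products by $\Q_{\ge0}$ and the elements $y_s=1/(1+s)$, for $s\in G$. Let $A=T-T$. We have $1-y_s=y_{s^{-1}}\in T$. From $1-yy'=(1-y)+y(1-y')$ it follows that $1-y\in T$ for every product $y$ of these elements. Hence Theorem \ref{T:KD} applies and gives a morphism $A\to\R$. By Chevalley's extension theorem, this extends to a place $\phi$ of $K$. Since $\phi(y_s)\in[0,1]$, we obtain $\phi(s)\in[0,\infty]$ for all $s\in G$.
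\end{proof}
Together with Proposition \ref{P:kernel}, this answers Question 2.

\section{Location of the positive places}\label{S:7}
Let $\psi$ be non-degenerate and let $\phi$ be a positive place. We put $q_0=\phi(q)$ and $t_0=\phi(t)$. Since $q^2,t\in\Sf$, we have
$$q_0\in\R\cup\{\infty\},\qquad t_0\in[0,\infty].$$
By mirror symmetry and Lemma \ref{L:cable}, non-degeneracy and positivity are preserved when we replace $(q,t)$ by $(q^{-1},t^{-1})$ or by $(q^l,t)$.

\subsection{Step I-The value $t_0$ is $0$ or $\infty$}
Suppose that $0<t_0<\infty$. Using the two replacements, we may assume that $0\le q_0\le1$. If $q_0=1$, the element from Proposition \ref{P:S} d) has the value $-1$, which is impossible. So $q_0<1$, and we may assume that $q_0$ is as small as we wish.

Let $D$ be a product of pairs of the form $\xi^{\pm1},\bar u,Y,\Omega^{(l)}$. For small $q_0$, the rational function $\gamma(D)$ is regular and positive at $(q_0,t_0)$, and it equals $1$ on the line $t=1$. We consider the real number
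$$\lambda(D)=\left.\frac{\log\gamma(D)}{t-1}\right|_{(q_0,t_0)},$$
defined by continuity if $t_0=1$. It is additive in $D$. Its sign is the sign at $(q_0,t_0)$ of the rational function $(\gamma(D)-1)/(t-1)$, which is regular at this point.

For $q=0$ we have $\gamma(\bar u)=t$ and $\gamma(Y)=4/(3+t)$. So, for small $q_0$,
$$\lambda(\bar u)>0>\lambda(Y).$$
By \eqref{eq:gamma}, the numbers $\lambda(\Omega^{(l)})$ are bounded independently of $l$. We take $i$ large. Then Lemma \ref{L:sides} provides pairs
$$W^+=\xi^k\Omega^{(l)}\bar u^{\,i},\qquad W^-=\xi^{k'}\Omega^{(l)}Y^i$$
in $\D^L\cap\D^R$ with $\lambda(W^+)>0>\lambda(W^-)$. By Proposition \ref{P:S} c), the ratio
$$\frac{1-\gamma(W^+)}{1-\gamma(W^-)}$$
belongs to $\Sf$. Its value at $\phi$ is negative, which is a contradiction.

After inverting the variables if necessary, we assume from now on that $t_0=0$.

\subsection{Step II-The value $q_0$ is finite}
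Suppose that $v(q)<0<v(t)$. For every $l\ge1$ we have
$$v(1-q^lt)\ge\min\{0,\ lv(q)+v(t)\}>lv(q)=v(1-q^l).$$
In particular $v(\gamma(u))<0$. We choose $i$ with $2v(t)+iv(\gamma(u))<0$, and then $W=\xi^k\Omega^{(l)}u^i\in\D^L\cap\D^R$. By \eqref{eq:gamma}, we have $\phi(\gamma(W))=\infty$. Proposition \ref{P:S} c), applied to $W$ and $W^2$, gives
$$\frac{1-\gamma(W)^2}{(1-\gamma(W))^2}\in\Sf.$$
This element has the value $-1$, which is a contradiction.

\subsection{Step III-The value $q_0$ lies in $[0,1]$}
Since $\phi(u_2)=1-q_0$, we have $q_0\le1$. Suppose that $q_0<0$ and put $y=1-q_0>1$.

We consider the pairs $A\in\D^L$ with $tA_2\in\Z[q^{\pm1},t]$, and we attach to them the real numbers
$$\alpha=\phi(A_1),\qquad \mu=\phi(tA_2).$$
Positivity gives $\mu\ge0$. This class of pairs is stable under $A\mapsto\xi A$, which multiplies $\alpha$ by $q_0$. By Lemma \ref{L:two}, it is also stable under $A\mapsto A\ominus1$, which acts by
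$$(\alpha,\mu)\mapsto\big(y(\alpha-1),\ y(\mu-\alpha+1)\big).$$
Let $\alpha^*=y/(y-1)>1$. The iterates $(\alpha_k,\mu_k)$ of this map satisfy
$$\alpha_k=\alpha^*+y^k(\alpha_0-\alpha^*),\qquad \frac{\mu_{k+1}}{y^{k+1}}-\frac{\mu_k}{y^k}=\frac{1-\alpha_k}{y^k}\ \longrightarrow\ \alpha^*-\alpha_0.$$
Starting from $A=1$, we get $\alpha_k\to-\infty$. We multiply a late iterate by $\xi$, and we obtain a pair with $\alpha>\alpha^*$. Starting again from this pair, we get $\mu_k<0$ for large $k$, which is a contradiction.

\subsection{Step IV-Proof of Theorem \ref{THEOREM} a)}
We have shown that a positive place satisfies $t_0=0$ and $q_0\in[0,1]$, up to inverting both variables. If $q_0=0$, it is of Bigelow type, because $q^{2a}t^b\in\Sf$. Otherwise it is of Krammer type or exceptional.

Thus, under the hypothesis of part a), there is no positive place. By Proposition \ref{P:place}, some non-zero coefficient $D_2$ vanishes at $\psi$. Proposition \ref{P:kernel} concludes the proof.\qed

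\section{Faithful specialisations}\label{S:8}
For part b), we prove the following stronger property:
\begin{equation}\label{eq:U}
\text{a normal subgroup $\Gamma\subseteq B_n$ which acts unipotently in $\rho_n|_\psi$ is trivial.}
\end{equation}
It depends only on characteristic polynomials. So, by \eqref{eq:mirror}, it is unchanged when we invert both variables.

\subsection{Places of Krammer type}
We use the following facts from \cite[Section 3 and Theorem 6.1]{Kr}.
\begin{enumerate}
\item The entries of $\rho_n(\sigma_i)$ are polynomials in $t$, whose constant terms belong to $\{0,1,q,1-q\}$.
\item The matrix $t^{-1}\rho_n(\Delta)$ is monomial, with powers of $q$ as its non-zero entries.
\item If a positive braid is not divisible by $\Delta$, then its matrix is non-zero at $t=0$.
\end{enumerate}
Suppose that $\phi(t)=0$ and $0<\phi(q)<1$. By (1), the non-zero constant terms in (3) have positive values at $\phi$. Let us write a braid as $\beta=\Delta^{\inf\beta}\beta_+$, with $\beta_+$ positive and not divisible by $\Delta$. Then the least valuation of an entry of $\rho_n(\beta)|_\psi$ is $v(t)\cdot\inf\beta$.

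If $\beta$ acts unipotently, the entries of its $k^{th}$ power are polynomials in $k\in\Z$. So there is $C$ with $\inf\beta^k\ge-C$ for all $k\in\Z$. Only finitely many braids $b$ satisfy both $\inf b\ge-C$ and $\inf b^{-1}\ge-C$, since $\Delta^Cb$ then divides $\Delta^{2C}$. As $B_n$ is torsion free, $\beta=1$. This proves \eqref{eq:U}.

\subsection{Places of Bigelow type}
We recall the pairing from \cite[Sections 2, 3]{Big}. A noodle $N$ is an embedded arc in the punctured disc which joins two base points on the boundary. A fork $F$ consists of an embedded arc $T$ between two punctures, called the tine, and a handle. Their pairing $\langle N,F\rangle\in\Lambda$ has the following properties.
\begin{enumerate}
\item The function $\beta\mapsto\langle N,\beta F\rangle$ is a matrix coefficient of $\rho_n$ over $\Q(q,t)$.
\item Let $T$ meet $N$ transversely in $z_1,\dots,z_m$, and let a close parallel copy $T'$ meet it in $z_1',\dots,z_m'$. With our sign for $t$,
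\begin{equation}\label{eq:pair}
\langle N,F\rangle=-\sum_{i,j}(-1)^{b_{ii}+b_{jj}}\,q^{a_i+a_j}\,t^{b_{ij}}.
\end{equation}
The exponents come from the loop of two points which travel along the handles and tines to $z_i,z'_j$ and return along $N$. The number $a_i+a_j$ is their total winding around the punctures, and $b_{ij}$ is the number of half turns which they make around each other. The integer $a_k-a_i$ is the total winding around the punctures of the loop which goes from $z_i$ to $z_k$ along $T$ and returns along $N$.
\item Suppose that $\beta(T)$ can be isotoped off $N$ whenever $T$ is disjoint from $N$. Then $\beta$ is central.
\end{enumerate}
Bigelow studies the lexicographically largest monomial in \eqref{eq:pair}. We need his conclusion for an arbitrary positive weight.

\begin{lemma}(Extreme monomials)\label{L:ext}
Let $T$ and $N$ be in minimal position, and let $c,c'>0$. If $(i,j)$ maximises $c(a_i+a_j)+c'b_{ij}$, then $a_i=a_j$ and $b_{ii}=b_{jj}=b_{ij}$.
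\end{lemma}
\begin{proof}
We may assume that $N$ is a straight chord. First, we show for any $i,j$ that
\begin{equation}\label{eq:star}
b_{ij}>b_{ii}\quad\Longrightarrow\quad\text{there is $k$ with } b_{ik}=b_{ij}\text{ and }a_k>a_i.
\end{equation}
The continuous function $\vartheta(w)=\frac1\pi\arg(w-z_i)$ on $T'$ can be shifted by a constant such that $\vartheta(z'_k)=b_{ik}$ for all $k$. We follow $T'$ from $z_i'$ towards $z'_j$, and we stop at the first point where $\vartheta=b_{ij}$. This point lies on $N$, so it is some $z_k'$.

We complete this arc to a loop $\ell$, using the segments from $z_i$ to $z_i'$ and from $z'_k$ to $z_i$. Then we lift $\ell\setminus\{z_i\}$ to the universal cover of $\C\setminus\{z_i\}$. The first segment meets $T'$ only in $z_i'$, and the rest of the lift lies below the level $\vartheta=b_{ij}$ of the last segment. So the lift is embedded, and it bounds a region anticlockwise. The winding number of $\ell$ around a puncture is the number of lifts of this puncture in the region. Hence $a_k\ge a_i$. In case of equality, $\ell$ would be null-homotopic in the punctured disc, which contradicts minimal position. This proves \eqref{eq:star}.

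Now let $(i,j)$ be a maximiser. The roles of $T$ and $T'$ are symmetric, so we may assume that $a_i\ge a_j$. If $b_{ij}>b_{ii}$, then the pair $(i,k)$ from \eqref{eq:star} has a larger weight. So $b_{ij}\le b_{ii}$, and the comparison with $(i,i)$ gives $a_i=a_j$ and $b_{ij}=b_{ii}$. By symmetry, $b_{ij}=b_{jj}$.
\end{proof}

Let $\phi$ be of Bigelow type, with $\phi(q)=\phi(t)=\infty$. We apply the lemma with $c=-v(q)$ and $c'=-v(t)$. The ratio of any two terms of least valuation in \eqref{eq:pair} has the form $q^{2a}t^b$, so its value at $\phi$ is positive. These terms cannot cancel. Therefore $\psi\langle N,F\rangle=0$ only if $T$ can be isotoped off $N$.

The $\Lambda$-valued matrix coefficients of $\rho_n$ form a finitely generated $\Lambda$-module, since they are determined by their values on finitely many braids. Their specialisations span a finite dimensional space $V$, on which $B_n$ acts by translations. Let $\Gamma$ be as in \eqref{eq:U}. By the Cayley--Hamilton theorem it acts unipotently on $V$, so its image is nilpotent. If $\beta$ acts trivially on $V$, then $\psi\langle N,\beta F\rangle=\psi\langle N,F\rangle$ for all $N$ and $F$, and so $\beta$ is central by (3).

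Thus $\Gamma$ is solvable, and hence central by Theorem \ref{T:dense}. The braid $\Delta^2$ acts by the scalar $q^{2n}t^2$, which has non-zero valuation. It follows that $\Gamma$ is trivial. This concludes the proof of Theorem \ref{THEOREM}.\qed

\subsection{Proof of Corollary \ref{C:curve}}
Let $\phi$ be a place with $\phi(q)$ finite. If $\phi(t)=0$, then $P_0(\phi(q))=0$, and if $\phi(t)=\infty$, then $P_d(\phi(q))=0$. Dividing $P$ by $q^{\deg P_d}t^d$, we also see that no place has $\phi(q)=\phi(t)=\infty$. So the hypotheses exclude exceptional places and places of Bigelow type, and a place of Krammer type gives a root as in the statement.

Conversely, we have $\Q[\psi(q),\psi(t)]\simeq\Q[q,t]/(P)$. A root $q_0\in(0,1)$ of $P_0$ defines a morphism from this ring to $\R$, by evaluation at $(q_0,0)$. It extends to a place of Krammer type. For a root of $P_d$ in $(1,\infty)$, we use the ring $\Q[\psi(q),\psi(t)^{-1}]$ in the same way. The statement now follows from Theorem \ref{THEOREM}.\qed

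\end{document}
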